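\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title[Infinite geodesics in arbitrary step]{Infinite geodesics and isometric embeddings in Carnot groups of arbitrary step}
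\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For Carnot groups of any step with any homogeneous distance, we prove that the horizontal projection of an infinite geodesic is a geodesic up to a bounded additive error. For strictly convex norms, every infinite geodesic therefore has a unique blowdown, which is a line. We use this to characterize the sub-Finsler Carnot groups in which all infinite geodesics are lines. Up to step 4, and for metabelian groups, a single identity in the third layer decides whether this holds for every strictly convex norm. The main proof cuts and pastes a geodesic inside a smallest subgroup that stays at a bounded distance from it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A geodesic in a Carnot group typically stops minimizing after a finite time. The exceptions, the \emph{infinite geodesics}, appear as tangents of other geodesics and govern the structure of isometric embeddings. In this paper an infinite geodesic is an isometric embedding $\gamma\colon J\to G$, where $J$ is either $[0,\infty)$ or $\RR$. The obvious examples are the \emph{affine} ones, the horizontal lines $t\mapsto g\exp(tY)$. A strictly convex normed space has no others.

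The same rigidity holds in step 2. It was proved for sub-Riemannian metrics in \cite{Kis}, and for Heisenberg groups with strictly convex norms in \cite{BC}, answering a question of \cite{BFS}. Hakavuori \cite[Theorem~1.1]{Hak} proved it for all step 2 groups with strictly convex norms.

In step 3 the rigidity fails, as the Engel group contains a non-affine infinite geodesic \cite{AS}. More examples have been found in jet spaces \cite{BDM,BDjet} and in Engel-type groups \cite{BDengel}. They led to \cite[Conjecture~1.1]{BDengel}, according to which a locally minimizing unit speed curve $\RR\to G$ in a sub-Riemannian Carnot group is an infinite geodesic exactly when its control has the same limit at $+\infty$ and at $-\infty$.

In arbitrary step, the strongest restrictions known to us are those of Hakavuori and Le Donne \cite{HL}. They showed that the horizontal projection $\pi\circ\gamma$ of an infinite geodesic either is a geodesic or stays at a bounded distance from a hyperplane. In the sub-Riemannian case they deduced that the blowdowns of $\gamma$ lie in a subgroup of lower rank and that at least one of them is a line. This leaves open whether every blowdown is a line, and whether the blowdown is unique.

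The main result of this paper answers both questions. It makes no assumption on the step or on the norm, and it applies also to \emph{rough geodesics}, which preserve distances only up to a bounded additive error.

\begin{theorem}\label{thm:main}
Let $G$ be a stratified group with a homogeneous distance, and let $\gamma\colon J\to G$ be an infinite geodesic, or more generally a rough geodesic. Then there is a linear function $\ell\colon V_1\to\RR$, of norm one with respect to the projection norm, such that
\[
\sup_{t\in J}\,\abs{\ell(\pi(\gamma(t)))-t}<\infty .
\]
In particular, $\pi\circ\gamma$ is a rough geodesic in the normed space $V_1$.
\end{theorem}

\begin{corollary}\label{cor:direction}
Let $\gamma$ be an infinite geodesic in a sub-Finsler Carnot group with a strictly convex norm. Then there is a unit vector $Y\in V_1$ such that, locally uniformly in $t$,
\begin{enumerate}[label=(\roman*)]
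\item $\delta_{1/\lambda}\gamma(\lambda t)\to\exp(tY)$ as $\lambda\to\infty$,
\item $\gamma(\tau)^{-1}\gamma(\tau+t)\to\exp(tY)$ as $\abs{\tau}\to\infty$ in $J$.
\end{enumerate}
In the sub-Riemannian case the control $u$ of $\gamma$ satisfies $\int_J\norm{u-Y}^2\,dt<\infty$.
\end{corollary}

The error in Theorem~\ref{thm:main} is optimal. The Engel geodesic shows that it cannot be removed, and the dilations of that geodesic show that there is no bound independent of $\gamma$. Moreover, $\gamma$ need not stay at a bounded distance from any line in $G$ \cite{HL}. Conversely, every $1$-Lipschitz curve satisfying the conclusion of the theorem is a rough geodesic. For word metrics on discrete groups of step 2, an analogous statement appears in \cite[Proposition~2.1]{BT}.

Corollary~\ref{cor:direction} proves the necessity half of the conjecture of \cite{BDengel} in an $\mathrm{L}^2$ sense; pointwise convergence of the control is not claimed. The sufficiency half is false, see Example~\ref{ex:complex}.

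Once the asymptotic direction is known, it is possible to decide when all infinite geodesics are exactly affine. For $Y\in V_1$, let $\fm_Y$ be the ideal of $\fg$ generated by $[Y,\fg]$.

\begin{theorem}\label{thm:criterion}
All infinite geodesics of a sub-Finsler Carnot group are affine if and only if the norm is strictly convex and
\begin{equation}\label{eq:criterion}
\lim_{T\to\infty}\Big(d\big(e,\exp(Z)\exp(TY)\big)-T\Big)=0
\end{equation}
for every unit vector $Y\in V_1$ and every $Z\in\fm_Y$.
\end{theorem}

In step 2, every $Z\in\fm_Y$ has the form $[W,Y]$, and
\[
\exp(Z)\exp(TY)=\exp(W/T)\exp(TY)\exp(-W/T).
\]
So \eqref{eq:criterion} is automatic, and \cite[Theorem~1.1]{Hak} is the step 2 case of Theorem~\ref{thm:criterion}. After a dilation, \eqref{eq:criterion} becomes a partial form of the differentiability of the distance at horizontal points, which was studied for other purposes in \cite{LPS,PS,MM}.

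For a large class of groups the criterion can be made algebraic. Call a vector $Y\in V_1$ \emph{harmonic} if there are a basis $X_1,\dots,X_r$ of $V_1$ and a vector $X_0\in V_2$, both allowed to depend on $Y$, such that
\begin{equation}\label{eq:harmonic}
\sum_{i=1}^r[X_i,[X_i,Y]]+[X_0,Y]=0 .
\end{equation}

\begin{theorem}\label{thm:harmonic}
Let $G$ be a stratified group that has step at most 4 or is metabelian. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item For every strictly convex norm on $V_1$, all infinite geodesics in $G$ are affine.
\item Every vector of $V_1$ is harmonic.
\end{enumerate}
\end{theorem}

Condition (ii) is vacuous in step 2. It also holds whenever $\fg$ is a complex stratified Lie algebra, since $\ad_{iX}^2=-\ad_X^2$. The complex model filiform groups are metabelian, so there are groups of every step satisfying (i). The bound on the step is sharp: (i) implies (ii) in every step, but the converse fails in step 5 by Example~\ref{ex:step5}. In step 5 and above we have no algebraic criterion outside the metabelian case. Related third layer obstructions, the Engel-type quotients, occur in the study of semigenerated groups in \cite{LDM}.

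As in \cite{BFS,Hak}, rigidity of geodesics passes to isometric embeddings. The next result extends \cite[Theorem~1.3]{Hak}.

\begin{theorem}\label{thm:embeddings}
Let $G$ be a stratified group that has step at most 4 or is metabelian. Every vector of $V_1$ is harmonic if and only if the following holds: for every homogeneous distance $d$ on $G$ with a strictly convex projection norm, all isometric embeddings into $(G,d)$ of stratified groups with homogeneous distances are affine.
\end{theorem}

\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes the notation and records a consequence of the Borsuk--Ulam theorem.

Sections~\ref{sec:cut} and \ref{sec:asymptotic} prove Theorem~\ref{thm:main} and Corollary~\ref{cor:direction}. Section~\ref{sec:cut} shows that if a curve in a nilpotent group is unbounded in every direction of the abelianization, then any error in its endpoint can be corrected with a bounded number of cuts. Commutator errors are corrected by conjugating long pieces with small elements, as in \cite{LM,HLcorners,HL}. Abelian errors are corrected by deleting and repeating pieces, in the spirit of \cite{Bur}. A geodesic is far from being unbounded in every direction. The new idea, carried out in Section~\ref{sec:asymptotic}, is to make the corrections inside a smallest subgroup of $G\times\RR$ that stays near the graph of the geodesic, where the hypothesis holds by minimality.

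Section~\ref{sec:affine} proves Theorem~\ref{thm:criterion}. The almost straight pieces provided by Corollary~\ref{cor:direction} are used to pass to a quotient in which the asymptotic direction is central.

Section~\ref{sec:harmonic} proves Theorem~\ref{thm:harmonic} and gives the two examples. The link between \eqref{eq:harmonic} and \eqref{eq:criterion} is the maximum principle, applied on the adjoint orbit of $Y$. Section~\ref{sec:embeddings} deduces Theorem~\ref{thm:embeddings}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Stratified groups and homogeneous distances}
A \emph{stratified group} of step $s$ is a connected and simply connected Lie group $G$ with Lie algebra $\fg=V_1\oplus\dots\oplus V_s$, where $[V_1,V_j]=V_{j+1}$ and $V_s\neq\{0\}=V_{s+1}$. It is \emph{metabelian} if $[\fg,\fg]$ is abelian. Write $\fg_j=V_j\oplus\dots\oplus V_s$. The \emph{dilation} $\delta_\lambda$ is the automorphism of $\fg$, or of $G$, that multiplies $V_j$ by $\lambda^j$. The \emph{horizontal projection} is the homomorphism $\pi\colon G\to V_1$ that sends $g$ to the $V_1$-component of $\log g$.

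A \emph{homogeneous distance} is a left-invariant distance $d$ on $G$ that is multiplied by $\lambda$ under $\delta_\lambda$ for all $\lambda>0$. It induces the manifold topology \cite[Proposition~2.26]{LDR}, so by homogeneity its closed balls are compact. The \emph{projection norm} $\norm{X}=d(e,\exp X)$ is a norm on $V_1$, and $\norm{\pi(g)}\leq d(e,g)$ for all $g\in G$ \cite[Lemmas~2.5 and 2.7]{Hak}. Since $\delta_{1/n}(g^n)\to\exp(\pi(g))$, homogeneity gives
\begin{equation}\label{eq:stable}
\lim_{n\to\infty}\frac{d(e,g^n)}{n}=\norm{\pi(g)}\qquad\forall g\in G.
\end{equation}

\begin{definition}
A map $\gamma\colon J\to G$, not necessarily continuous, is a \emph{rough geodesic} if $d(\gamma(t),\gamma(t'))-\abs{t-t'}$ is bounded on $J\times J$.
\end{definition}

\subsection{Sub-Finsler Carnot groups}
The \emph{control} of an absolutely continuous curve in $G$ is its left-trivialized derivative $u$. The curve is \emph{horizontal} if $u$ takes values in $V_1$. A \emph{sub-Finsler Carnot group} is a stratified group with a norm $\norm{\cdot}$ on $V_1$. Its distance $d$ is the infimum of the lengths $\int\norm{u}\,dt$ of horizontal curves. This is a geodesic homogeneous distance whose projection norm is $\norm{\cdot}$. Geodesics are horizontal with $\norm{u}=1$ almost everywhere, and $u$ is the derivative of their horizontal projection.

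\subsection{Increments of continuous curves}
For a curve $a$ in a vector space and an interval $I=[p,q]$, write $a_I=a(q)-a(p)$. Two intervals are \emph{non-overlapping} if their interiors are disjoint. The next lemma is a version of a theorem of Stromquist and Woodall \cite{SW}, and its first step is the theorem of Hobby and Rice \cite{HR}. The short proof is included for completeness.

\begin{lemma}\label{lem:fraction}
Let $a\colon I=[p,q]\to\RR^m$ be continuous and let $0\leq\theta\leq 1/2$. Then there are points $p\leq p_0\leq q_0\leq\dots\leq p_m\leq q_m\leq q$ such that $\sum_{i=0}^m a_{[p_i,q_i]}=\theta a_I$.
\end{lemma}

\begin{proof}
For $x=(x_0,\dots,x_m)$ in the unit sphere $S^m$, cut the domain of a continuous curve in $\RR^m$ into consecutive intervals with lengths proportional to $x_0^2,\dots,x_m^2$. Add up the increments with the signs of $x_0,\dots,x_m$. This defines an odd continuous map $S^m\to\RR^m$, which has a zero by the Borsuk--Ulam theorem. Hence $m$ cuts suffice to divide any continuous curve into two families of pieces with equal total increments.

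Suppose that at most $m+2$ non-overlapping subintervals of $I$ have total increment $v$. Concatenate the corresponding pieces of $a$ and divide the resulting curve as above. This gives at most $2m+2$ subintervals in two families, each with total increment $v/2$. One of the families has at most $m+1$ members.

Let $\Theta\subset[0,1/2]$ be the set of $\theta$ for which the claim holds. It contains $0$, and it is closed by compactness. If $\theta\in\Theta$, apply the previous paragraph to the $m+1$ chosen intervals and to the $m+2$ complementary ones. It follows that $\theta/2\in\Theta$ and $(1-\theta)/2\in\Theta$. These two maps are contractions of $[0,1/2]$ whose images cover $[0,1/2]$, so $\Theta$ is dense. Thus $\Theta=[0,1/2]$.
\end{proof}

\section{Cutting and pasting in nilpotent groups}\label{sec:cut}

In this section, $K$ is a nontrivial connected and simply connected nilpotent Lie group with Lie algebra $\fk$. Its lower central series is $K_1=K$, $K_{j+1}=[K,K_j]$, with Lie algebras $\fk_j$. The group $K_j/K_{j+1}$ is central in $K/K_{j+1}$, and will be identified with the vector space $\fk_j/\fk_{j+1}$. Let $A=K/K_2$ and $m=\dim A$.

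Fix a continuous curve $k\colon J\to K$, and let $a\colon J\to A$ be its projection. For an interval $I=[p,q]\subset J$, write $k_I=k(p)^{-1}k(q)$.

\begin{definition}
The curve $k$ is \emph{nondegenerate} if no nonzero linear function on $A$ is bounded along $a$.
\end{definition}

The goal of the section is the following statement.

\begin{proposition}\label{prop:subadditive}
Let $k$ be nondegenerate, and let $F\colon K\to\RR$ be a continuous function such that $F(xy)\leq F(x)+F(y)$ for all $x,y\in K$. If $\sup_I\abs{F(k_I)}<\infty$, then $F\geq0$ on $K$.
\end{proposition}

Fix a norm on $\fk$ and let $U\subset K$ be the exponential of its closed unit ball. Let $\cP$ be the union of $U$ and the set of all increments $k_I$. Denote by $\cP^n$ the set of products of at most $n$ elements of $\cP$.

\subsection{Elementary corrections}

\begin{lemma}\label{lem:decompose}
Let $k$ be nondegenerate, let $\xi\in A$ and $\varepsilon>0$, and let $I_0\subset J$ be a compact interval of positive length. Then
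\[
\xi=\sum_{i=1}^nc_ia_{I_i},\qquad n\leq 2m+1,\quad\abs{c_i}\leq\varepsilon,
\]
for some compact intervals $I_i\subset J$ of positive length such that $I_0,I_1,\dots,I_n$ are pairwise non-overlapping.
\end{lemma}

\begin{proof}
Let $S\subset A$ be the set of all vectors $\pm a_I$, where $I$ does not overlap $I_0$. A linear function that is bounded above on $S$ is bounded on $S$, by symmetry. It is then bounded along $a$ on each component of $J\setminus I_0$, and also on $I_0$ by compactness, so it is zero. Therefore $S$ lies in no half-space, and its convex hull is $A$.

By Carath\'eodory's theorem, $\xi/\varepsilon=\sum_{i=0}^mc_i'a_{I_i'}$, where $\sum\abs{c_i'}\leq1$ and no $I_i'$ overlaps $I_0$. The endpoints of the intervals $I_i'$ divide their union into at most $2m+1$ non-overlapping intervals. Expanding each $a_{I_i'}$ as a sum of increments over these gives the claim.
\end{proof}

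Call a linear map $B\colon A\to\fk_j/\fk_{j+1}$ \emph{elementary} if either $j=1$ and $B$ is the identity, or $j\geq2$ and $B(\xi)=[\xi,W]$ for some $W\in\fk_{j-1}$. Since $\fk_j=[\fk,\fk_{j-1}]$, expanding in a basis of $A$ shows that every element of $\fk_j/\fk_{j+1}$ is a sum of at most $m$ values of elementary maps.

\begin{lemma}\label{lem:elementary}
For every elementary map $B\colon A\to\fk_j/\fk_{j+1}$ there is $\varepsilon>0$ with the following property. For every compact interval $I\subset J$ and every $\abs{c}\leq\varepsilon$ there is $w\in\cP^{m+2}$ such that
\[
w=k_I\cdot B(ca_I)\quad\text{in }K/K_{j+1}.
\]
\end{lemma}

\begin{proof}
If $j=1$, take $\varepsilon=1/2$. Lemma~\ref{lem:fraction} gives $m+1$ subintervals of $I$ with total increment $\abs{c}a_I$. For $c\geq0$, let $w$ be the product of $k_I$ and the increments of $k$ over these subintervals. For $c<0$, let $w$ be the product of the increments of $k$ over the $m+2$ complementary subintervals. In both cases $w$ projects to $(1+c)a_I$.

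If $j\geq2$ and $B=[\,\cdot\,,W]$, choose $\varepsilon$ so that $\varepsilon W$ is in the unit ball of $\fk$. Let
\[
w=\exp(-cW)\,k_I\exp(cW)\in\cP^3\subset\cP^{m+2}.
\]
Then $k_I^{-1}w$ is the group commutator of $k_I$ and $\exp(cW)\in K_{j-1}$. By the Baker--Campbell--Hausdorff formula, it equals $[a_I,cW]$ modulo $K_{j+1}$.
\end{proof}

\subsection{Factorization of increments}

\begin{lemma}\label{lem:factor}
Let $k$ be nondegenerate. There is an integer $N$, depending only on $K$, such that for every $x\in K$ there is an interval $I$ with $k_I\in\cP^Nx\cP^N$.
\end{lemma}

\begin{proof}
Set $L=(2m+1)(m+3)$. Suppose that $I_0$ is an interval of positive length, and that $w_0\in\cP^nx\cP^n$ satisfies $w_0=k_{I_0}\cdot z$ in $K/K_{j+1}$ for some $z\in\fk_j/\fk_{j+1}$. Let $B\colon A\to\fk_j/\fk_{j+1}$ be elementary and let $\xi\in A$. We claim that there are an interval $I\supset I_0$ and an element $w\in\cP^{n+L}x\cP^{n+L}$ such that
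\begin{equation}\label{eq:move}
w=k_I\cdot(z+B(\xi))\quad\text{in }K/K_{j+1}.
\end{equation}

Take $\varepsilon$ from Lemma~\ref{lem:elementary}, and write $\xi=\sum c_ia_{I_i}$ as in Lemma~\ref{lem:decompose}. Let $w_i\in\cP^{m+2}$ be the element given by Lemma~\ref{lem:elementary} for $I_i$ and $c_i$. Let $I$ be the smallest interval containing $I_0$ and all the $I_i$. Then $k_I$ is the product, in the order of time, of $k_{I_0}$, the elements $k_{I_i}$, and the increments over at most $2m+1$ gaps. Replace $k_{I_0}$ by $w_0$ and each $k_{I_i}$ by $w_i$, and call the resulting product $w$. It has at most $L$ new factors. The elements $z$ and $B(c_ia_{I_i})$ are central in $K/K_{j+1}$, so \eqref{eq:move} holds.

Now start from $I=[0,1]$ and $w=x$, so that $k_I^{-1}w\in K_1$. Whenever $k_I^{-1}w\in K_j$, at most $m$ applications of \eqref{eq:move} cancel its class in $\fk_j/\fk_{j+1}$. This produces a new pair with $k_I^{-1}w\in K_{j+1}$. If $K$ has step $s'$, then $w=k_I$ after $s'$ rounds, and $N=s'mL$ suffices.
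\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:subadditive}]
Since $U$ is compact, there is a constant $C$ such that $\abs{F}\leq C$ on $\cP$. For any $x\in K$, Lemma~\ref{lem:factor} and subadditivity give
\[
-C\leq F(k_I)\leq F(x)+2NC.
\]
So $F$ is bounded below on $K$. As $F(x^n)\leq nF(x)$ for all $n\geq1$, no value $F(x)$ can be negative.
\end{proof}

\section{Asymptotic behavior of infinite geodesics}\label{sec:asymptotic}

\subsection{A smallest nearby subgroup}
A subset of a Lie group will be called \emph{bounded} if its closure is compact. Recall that connected Lie subgroups of a simply connected nilpotent Lie group are closed and simply connected.

\begin{lemma}\label{lem:envelope}
Let $\hat G$ be a connected and simply connected nilpotent Lie group. Let $\sigma\colon J\to\hat G$ be an unbounded map such that $\{\sigma(t)^{-1}\sigma(t'):\abs{t-t'}\leq1\}$ is bounded. Then there are a nontrivial connected Lie subgroup $K<\hat G$ and a nondegenerate continuous curve $k\colon J\to K$ such that $\{k(t)^{-1}\sigma(t):t\in J\}$ is bounded.
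\end{lemma}

\begin{proof}
Consider all pairs $(K,k)$ of a connected Lie subgroup and a continuous curve in it for which $k(t)^{-1}\sigma(t)$ is bounded. One such pair is $K=\hat G$ with the interpolation
\[
k(n+\theta)=\sigma(n)\exp\big(\theta\log(\sigma(n)^{-1}\sigma(n+1))\big),\qquad n\in J\cap\mathbb{Z},\ \theta\in[0,1].
\]
Choose a pair with $\dim K$ minimal. The group $K$ is nontrivial because $\sigma$ is unbounded.

Suppose that $k$ is not nondegenerate. Then some nonzero continuous homomorphism $\psi\colon K\to\RR$ is bounded along $k$. Choose $W\in\fk$ with $\psi(\exp W)=1$, and set $k'(t)=k(t)\exp(-\psi(k(t))W)$. This is a continuous curve in the connected subgroup $\ker\psi$, and
\[
k'(t)^{-1}\sigma(t)=\exp(\psi(k(t))W)\,k(t)^{-1}\sigma(t)
\]
is bounded. This contradicts the minimality of $\dim K$.
\end{proof}

\subsection{The horizontal projection}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
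Let $\hat G=G\times\RR$ and $\sigma(t)=(\gamma(t),t)$. Since $\gamma$ is a rough geodesic and closed balls are compact, Lemma~\ref{lem:envelope} applies. It gives a subgroup $K$, a nondegenerate curve $k$ in $K$, and a bounded map $c\colon J\to\hat G$ with $\sigma(t)=k(t)c(t)$.

Define
\[
F\colon\hat G\to\RR,\qquad F(g,\tau)=d(e,g)-\tau .
\]
This function is continuous, and it is subadditive by left-invariance and the triangle inequality. The rough geodesic condition says exactly that $F(\sigma(p)^{-1}\sigma(q))$ is bounded over all $p\leq q$. Moreover,
\[
k_{[p,q]}=c(p)\,\sigma(p)^{-1}\sigma(q)\,c(q)^{-1}.
\]
By subadditivity, multiplying on either side by elements of a bounded set changes $F$ by a bounded amount. Hence $\sup_I\abs{F(k_I)}<\infty$, and Proposition~\ref{prop:subadditive} shows that $F\geq0$ on $K$.

Let $(g,\tau)\in K$. Then $(g^n,n\tau)\in K$, so $n\tau\leq d(e,g^n)$ for all $n\geq 1$. By \eqref{eq:stable}, $\tau\leq\norm{\pi(g)}$. The set $\{(\pi(g),\tau):(g,\tau)\in K\}$ is a linear image of $\fk$, so it is a linear subspace of $V_1\times\RR$. By the inequality just proved, it is the graph of a linear function of norm at most one on a subspace of $V_1$. Extend this function by the Hahn--Banach theorem to $\ell\colon V_1\to\RR$, again of norm at most one.

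The continuous homomorphism $\Phi(g,\tau)=\ell(\pi(g))-\tau$ vanishes on $K$. Therefore
\[
\ell(\pi(\gamma(t)))-t=\Phi(\sigma(t))=\Phi(c(t))
\]
is bounded. It follows that for some constant $C$ and all $t'\leq t$,
\[
t-t'-C\leq\ell\big(\pi(\gamma(t))-\pi(\gamma(t'))\big)\leq\norm{\pi(\gamma(t))-\pi(\gamma(t'))}\leq t-t'+C .
\]
So $\ell$ has norm exactly one and $\pi\circ\gamma$ is a rough geodesic.
\end{proof}

\subsection{The asymptotic direction}

\begin{proof}[Proof of Corollary~\ref{cor:direction}]
Let $\ell$ be given by Theorem~\ref{thm:main}. The function $t-\ell(\pi(\gamma(t)))$ is bounded, and its derivative is $1-\ell(u)\geq0$. Hence
\begin{equation}\label{eq:defect}
\int_J\big(1-\ell(u)\big)\,dt<\infty .
\end{equation}
By strict convexity, exactly one unit vector $Y$ satisfies $\ell(Y)=1$. By compactness, for every $\varepsilon>0$ there is $C_\varepsilon$ such that $\norm{X-Y}\leq\varepsilon+C_\varepsilon(1-\ell(X))$ for all unit vectors $X$. Thus for every compact interval $I\subset J$,
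\[
\int_I\norm{u-Y}\,dt\leq\varepsilon\abs{I}+C_\varepsilon\int_I\big(1-\ell(u)\big)\,dt .
\]
Together with \eqref{eq:defect}, this shows that the controls $u(\lambda\,\cdot)$ and $u(\tau+\cdot)$ of the curves in (i) and (ii) converge to the constant $Y$ in $\mathrm{L}^1_{\mathrm{loc}}$. The values of these curves at $t=0$ converge to $e$, so (i) and (ii) follow from the continuous dependence of a curve on its control.

In the sub-Riemannian case $\ell=\langle Y,\cdot\rangle$ and $\norm{u-Y}^2=2(1-\ell(u))$, so the last claim is \eqref{eq:defect}.
\end{proof}

The vector $Y$ will be called the \emph{direction} of $\gamma$.

\section{Affinity of infinite geodesics}\label{sec:affine}

In this section, $G$ is a sub-Finsler Carnot group with a strictly convex norm and $Y\in V_1$ is a unit vector. Since $V_1$ generates $\fg$, the ideal $\fm_Y$ is spanned by the brackets
\begin{equation}\label{eq:brackets}
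\ad_{X_{j-1}}\cdots\ad_{X_1}Y\in V_j,\qquad j\geq2,\quad X_1,\dots,X_{j-1}\in V_1 .
\end{equation}
In particular it is dilation invariant and contained in $\fg_2$. The ideal generated by $Y$ is $\fa_Y=\RR Y\oplus\fm_Y$. Set $M_j=\exp(\fm_Y\cap\fg_j)$, so that $M_2=\exp(\fm_Y)$, $M_{s+1}=\{e\}$ and $[G,M_j]\subset M_{j+1}$.

\subsection{Geodesics modulo normal subgroups}
For a connected normal Lie subgroup $M\subset[G,G]$, define the left-invariant pseudodistance
\[
d_M(g,h)=\inf_{z\in M}d(g,zh).
\]
A geodesic $\gamma$ is a \emph{geodesic modulo $M$} if $d_M(\gamma(t),\gamma(t'))=\abs{t-t'}$ for all $t,t'$. For $z\in[G,G]$, the function
\[
T\mapsto d_M(e,z\exp(TY))-T,\qquad T\geq0,
\]
is nonnegative and nonincreasing. Call $z$ \emph{negligible modulo $M$} if this function tends to zero.

\begin{lemma}\label{lem:reduce}
Let $M\subset M'\subset[G,G]$ be connected normal Lie subgroups with $[G,M']\subset M$. Assume that every element of $M'$ is negligible modulo $M$. If an infinite geodesic $\gamma$ with direction $Y$ is a geodesic modulo $M$, then it is a geodesic modulo $M'$.
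\end{lemma}

\begin{proof}
Let $t_0<t_1$, $z\in M'$ and $\varepsilon>0$. Choose $T$ with $d_M(e,z^{-1}\exp(TY))\leq T+\varepsilon$. By Corollary~\ref{cor:direction}(ii), there is $\tau\geq t_1$ with
\[
d(\gamma(\tau)\exp(TY),\gamma(\tau+T))\leq\varepsilon.
\]
Since $z$ is central modulo $M$, the point $z\gamma(\tau)z^{-1}\exp(TY)$ agrees with $\gamma(\tau)\exp(TY)$ modulo $M$. Apply the triangle inequality for $d_M$ along the points
\[
\gamma(t_0),\quad z\gamma(t_1),\quad z\gamma(\tau),\quad\gamma(\tau)\exp(TY),\quad\gamma(\tau+T).
\]
The result is
\[
\tau+T-t_0\leq d(\gamma(t_0),z\gamma(t_1))+(\tau-t_1)+(T+\varepsilon)+\varepsilon .
\]
Letting $\varepsilon\to0$ gives $d(\gamma(t_0),z\gamma(t_1))\geq t_1-t_0$.
\end{proof}

\begin{lemma}\label{lem:central}
If an infinite geodesic $\gamma$ with direction $Y$ is a geodesic modulo $M_2$, then it is affine.
\end{lemma}

\begin{proof}
Let $t_0<t_1\leq\tau$ and $T=t_1-t_0$. The vector $Y$ is central modulo $\fm_Y$. Hence the horizontal curve that starts from $\gamma(t_0)$ and has control $u+Y$ on $[t_0,t_1]$ ends at $\gamma(t_1)\exp(TY)$ modulo $M_2$. Continuing with the control $u$ on $[t_1,\tau]$ leads to $\gamma(\tau)\exp(TY)$ modulo $M_2$. Therefore
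\[
\tau+T-t_0\leq\int_{t_0}^{t_1}\norm{u+Y}\,dt+(\tau-t_1)+d(\gamma(\tau)\exp(TY),\gamma(\tau+T)).
\]
By Corollary~\ref{cor:direction}(ii), the last term tends to zero as $\tau\to\infty$. So $\int_{t_0}^{t_1}\norm{u+Y}\,dt\geq2T$. Since $u(t)$ and $Y$ are unit vectors, strict convexity forces $u=Y$ almost everywhere on $[t_0,t_1]$.
\end{proof}

\subsection{The criterion}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Suppose first that the norm is strictly convex and \eqref{eq:criterion} holds. Let $\gamma$ be an infinite geodesic and let $Y$ be its direction. By \eqref{eq:criterion}, every element of $M_j$ is negligible modulo $M_{j+1}$. Applying Lemma~\ref{lem:reduce} for $j=s,\dots,2$ shows that $\gamma$ is a geodesic modulo $M_2$. By Lemma~\ref{lem:central} it is affine.

Suppose conversely that all infinite geodesics are affine. The norm is then strictly convex, since otherwise a non-affine geodesic of $V_1$ lifts to $G$ \cite[Proposition~5.2]{Hak}. Fix a unit vector $Y$ and a linear function $\ell$ of norm one with $\ell(Y)=1$. The Busemann function
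\[
b(g)=\lim_{T\to\infty}\big(d(g,\exp(TY))-T\big)
\]
is $1$-Lipschitz, and satisfies $b(e)=0$ and $b\geq-\ell\circ\pi$.

For any $g\in G$, the geodesics from $g$ to $\exp(TY)$ subconverge as $T\to\infty$ to a geodesic $\gamma\colon[0,\infty)\to G$ with $b(\gamma(t))=b(g)-t$. By assumption $\gamma(t)=g\exp(tY')$ for a unit vector $Y'$. The bound $b\geq-\ell\circ\pi$ along $\gamma$ gives $\ell(Y')\geq1$, so $Y'=Y$. Thus $b(g\exp(tY))=b(g)-t$ for all $g\in G$ and $t\geq0$, and hence for all $t\in\RR$.

Let $\rho=b+\ell\circ\pi$ and
\[
\Delta(z)=\sup_{g\in G}\,\abs{\rho(gz)-\rho(g)} .
\]
The function $\Delta$ is subadditive and invariant under inversion. It satisfies $\Delta(z)\leq2d(e,z)$, and it vanishes on $\exp(\RR Y)$. We show by descending induction on $j\geq 2$ that $\Delta$ vanishes on $M_j$. The case $j=s+1$ is trivial.

Suppose that $\Delta$ vanishes on $M_{j+1}$, and let $Z\in V_j$ be a bracket as in \eqref{eq:brackets}. For $\varepsilon>0$ define
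\[
c_0=\exp(\varepsilon^{1-j}Y),\qquad c_i=\exp(\varepsilon X_i)\,c_{i-1}\exp(-\varepsilon X_i)\,c_{i-1}^{-1}.
\]
Then $\Delta(c_0)=0$ and $\Delta(c_i)\leq2\Delta(c_{i-1})+4\varepsilon\norm{X_i}$, so $\Delta(c_{j-1})=O(\varepsilon)$. On the other hand, the Baker--Campbell--Hausdorff formula gives inductively
\[
c_i=\exp(\varepsilon^{1-j+i}\ad_{X_i}\cdots\ad_{X_1}Y)\quad\text{modulo }M_{i+2},\qquad i\geq1.
\]
In particular $c_{j-1}=\exp(Z)$ modulo $M_{j+1}$. Hence $\Delta(\exp Z)=\Delta(c_{j-1})$ for every $\varepsilon$, and so $\Delta(\exp Z)=0$. These elements $\exp(Z)$ and $M_{j+1}$ generate $M_j$, which completes the induction.

For $Z\in\fm_Y$ it follows that $b(\exp(-Z))=\rho(\exp(-Z))=\rho(e)=0$. By left-invariance this is \eqref{eq:criterion}.
\end{proof}

When \eqref{eq:criterion} fails, the non-affine geodesic found in this proof is defined on a half-line. It is not claimed to extend to $\RR$.

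\section{Harmonic vectors}\label{sec:harmonic}

Theorem~\ref{thm:harmonic} will follow from Propositions~\ref{prop:sufficient} and \ref{prop:necessary}, neither of which restricts the step.

\subsection{Sufficiency of harmonicity}
The following form of Bony's maximum principle \cite[Section~3]{Bony} will be used. Let $X_0,X_1,\dots,X_r$ be smooth vector fields on $\RR^n$ such that $X_1,\dots,X_r$ are bracket generating. If a smooth function $P\geq0$ satisfies $(\sum_{i=1}^rX_i^2+X_0)P=0$ and vanishes at some point, then $P\equiv0$.

\begin{lemma}\label{lem:hull}
If $Y\in V_1$ is harmonic, then the convex hull of $\{\Ad_gY:g\in G\}$ is $Y+\fm_Y$.
\end{lemma}

\begin{proof}
The span of the vectors $\Ad_gY-Y$ is $\Ad$-invariant, so it is an ideal. It contains $[\fg,Y]$ by differentiation, and it is contained in $\fm_Y$ because $Y$ is central modulo $\fm_Y$. Thus the affine hull of the orbit is $Y+\fm_Y$. If the convex hull were smaller, there would be $\nu\in\fg^*$ such that $P(g)=\nu(\Ad_gY)$ is nonconstant and bounded below.

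Decompose $\nu=\sum\nu_j$ with $\nu_j\in V_j^*$, and set $P_j(g)=\nu_j(\Ad_gY)$. Then $P_j\circ\delta_\lambda=\lambda^{j-1}P_j$, and $P_1$ is constant. Let $j\geq2$ be the largest index with $P_j\not\equiv0$. Then $P_j(e)=0$, and
\[
P_j=\lim_{\lambda\to\infty}\lambda^{1-j}P\circ\delta_\lambda\geq0.
\]
Viewing the vectors of \eqref{eq:harmonic} as left-invariant vector fields,
\[
\Big(\sum_{i=1}^rX_i^2+X_0\Big)P_j(g)=\nu_j\Big(\Ad_g\Big(\sum_{i=1}^r[X_i,[X_i,Y]]+[X_0,Y]\Big)\Big)=0 .
\]
The maximum principle gives $P_j\equiv0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:sufficient}
Let $G$ be a sub-Finsler Carnot group with a strictly convex norm. Let $Y\in V_1$ be a harmonic unit vector such that
\begin{equation}\label{eq:third}
[\fa_Y,[\fa_Y,\fa_Y]]\subset[Y,\fg].
\end{equation}
Then every infinite geodesic with direction $Y$ is affine.
\end{proposition}

\begin{proof}
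Let $\gamma$ be such a geodesic. The subspace $\fj=[\fa_Y,[\fa_Y,\fa_Y]]$ is a dilation invariant ideal contained in $\fm_Y$.

First we show that $\gamma$ is a geodesic modulo $\exp(\fj)$. Let $M=\exp(\fj\cap\fg_{j+1})$ and $M'=\exp(\fj\cap\fg_j)$. Modulo $M$, every element of $M'$ is central and has the form $\exp(Z)$ with $Z\in\fj\cap V_j$. By \eqref{eq:third}, $Z=[W,Y]$ for some $W\in\fg$. Since $Z$ is central modulo $\fj\cap\fg_{j+1}$,
\[
\exp(W/T)\exp(TY)\exp(-W/T)=\exp(Z)\exp(TY)\quad\text{modulo }M .
\]
The left-hand side is at distance at most $T+2d(e,\exp(W/T))$ from $e$. So $\exp(Z)$ is negligible modulo $M$, and Lemma~\ref{lem:reduce} applies for $j=s,\dots,2$.

Next let $M=\exp(\fj)M_{j+1}$ and $M'=\exp(\fj)M_j$. Modulo $M$, every element of $M'$ is central and has the form $\exp(Z)$ with $Z\in\fm_Y\cap V_j$. By Lemma~\ref{lem:hull}, there is a convex combination
\[
Y+Z=\sum_{i=1}^n\mu_i\Ad_{g_i}Y.
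\]
Let $\varepsilon>0$ and $T=\varepsilon^{1-j}$. Applying $\varepsilon^{-j}\delta_\varepsilon$ to both sides gives
\[
TY+Z=2\sum_{i=1}^nW_i,\qquad\text{where }W_i=\tfrac12T\mu_i\Ad_{\delta_\varepsilon g_i}Y\in\fa_Y .
\]
The quotient $\fa_Y/\fj$ has step at most 2, and in step 2 the identity $\exp(W)\exp(W')\exp(W)=\exp(2W+W')$ holds. Hence the palindromic product
\[
w=\exp(W_1)\cdots\exp(W_n)\exp(W_n)\cdots\exp(W_1)
\]
equals $\exp(TY+Z)$ modulo $\exp(\fj)$, and so equals $\exp(Z)\exp(TY)$ modulo $M$. Each $\exp(W_i)$ is the conjugate of $\exp(\frac12T\mu_iY)$ by $\delta_\varepsilon g_i$, so
\[
d(e,w)\leq T+4\varepsilon\sum_{i=1}^nd(e,g_i).
\]
Letting $\varepsilon\to0$ shows that $\exp(Z)$ is negligible modulo $M$. By Lemma~\ref{lem:reduce} for $j=s,\dots,2$, the curve $\gamma$ is a geodesic modulo $M_2$. It is affine by Lemma~\ref{lem:central}.
\end{proof}

\subsection{Necessity of harmonicity}
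For a real number $y$, write $y^+$ and $y^-$ for its positive and negative parts.

\begin{proposition}\label{prop:necessary}
Let $G$ be a stratified group. If some $Y\in V_1$ is not harmonic, then for some strictly convex norm on $V_1$ there is a non-affine geodesic $\RR\to G$.
\end{proposition}

\begin{proof}
A geodesic of $G/\exp(\fg_4)$ lifts to a geodesic of $G$ with the same control, so we may assume that $G$ has step 3.

\textbf{Step 1: a covector.}
The left-hand side of \eqref{eq:harmonic} depends linearly on the pair $(\sum X_i\otimes X_i,X_0)$, and the tensor $\sum X_i\otimes X_i$ ranges over all positive definite symmetric tensors. The possible left-hand sides therefore form a convex subset of $V_3$ that is open in its span and does not contain $0$. So some $\nu\in V_3^*$ is positive on this set. It follows that $\nu([V_2,Y])=0$, and that the quadratic form
\[
Q(X)=\nu([X,[X,Y]]),\qquad X\in V_1,
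\]
is nonnegative and not identically zero. Extend $\nu$ by zero on $V_1\oplus V_2$. Then
\begin{equation}\label{eq:Q}
\nu(\Ad_gY)=\tfrac12Q(\pi(g))\qquad\forall g\in G .
\end{equation}
Since $[\fa_Y,\fa_Y]\subset[Y,V_2]$, the function $\chi=\nu\circ\log$ is a homomorphism on $\exp(\fa_Y)$. Fix $X$ with $Q(X)=1$, and let $Z=-[X,[X,Y]]$. The vector $Z$ is central and $\nu(Z)=-1$.

\textbf{Step 2: the norm.}
Choose a Euclidean norm $\abs{\cdot}$ on $V_1$ in which $X$ and $Y$ are orthonormal. Write vectors as $u=u_0Y+v$ and $v=u_1X+v^\perp$, with $v^\perp$ orthogonal to $X$ and $Y$. For $\Lambda>0$ define the strictly convex norm
\[
\norm{u}=\abs{u}+\abs{v}+\Lambda\abs{v^\perp}.
\]
Then $\norm{Y}=1$ and
\begin{equation}\label{eq:corner}
\norm{u}-u_0\geq2u_0^-+\abs{v}+\Lambda\abs{v^\perp}.
\end{equation}
The function $D(T)=d(e,\exp(Z)\exp(TY))-T$ is nonnegative and nonincreasing, so it has a limit $D_\infty$. The point $\exp(Z)$ can be reached using only controls in the span of $X$ and $Y$. Hence $D\leq D_0$ for a constant $D_0$ independent of $\Lambda$.

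Let $\gamma_T\colon[0,L]\to G$ be a geodesic from $e$ to $\exp(Z)\exp(TY)$, with control $u$. Then $\int(1-u_0)\,dt=D(T)\leq D_0$. By \eqref{eq:corner}, $\int\abs{v}\,dt\leq D_0$ and $\int\abs{v^\perp}\,dt\leq D_0/\Lambda$. Let $\sigma$ be the curve from $e$ with control $v$. The curve with control $u_1X$ lies in $\exp(\RR X)$, where $\chi=0$. Comparing the two curves by Gr\"onwall's inequality gives $\chi(\sigma(L))=O(1/\Lambda)$, uniformly in $T$. Fix $\Lambda$ so large that $\abs{\chi(\sigma(L))}\leq1/2$ for all $T$.

\textbf{Step 3: backward motion in a unit interval.}
The curve $\beta=\gamma_T\sigma^{-1}$ has the control $u_0\Ad_\sigma Y\in\fa_Y$. So $\beta$ lies in $\exp(\fa_Y)$, and so does $\sigma(L)=\beta(L)^{-1}\gamma_T(L)$. Let $f=Q\circ\pi\circ\sigma\geq0$. By \eqref{eq:Q},
\[
\int_0^Lfu_0\,dt=2\chi(\beta(L))=2\big(-1-\chi(\sigma(L))\big)\leq-1 .
\]
Extend $\gamma_T$ to $\RR$ with the control $Y$ outside $[0,L]$. Since $\pi\circ\sigma$ vanishes at $0$ and $L$, the function $f$ extends continuously by zero. The curve $\pi\circ\sigma$ has Euclidean length at most $D_0$, so $\max f$ and $\int\abs{f'}\,dt$ are bounded independently of $T$. So is
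\[
\int f\,dt=\int fu_0\,dt+\int f(1-u_0)\,dt\leq D_0\max f .
\]
Hence
\[
\sum_{n\in\mathbb{Z}}\max_{[n,n+1]}f\leq\int(f+\abs{f'})\,dt\leq C
\]
with $C$ independent of $T$. As $\int fu_0^-\,dt\geq1$, there is an integer $n_T$ such that
\begin{equation}\label{eq:bubble}
\int_{n_T}^{n_T+1}(1-u_0)\,dt\geq\int_{n_T}^{n_T+1}u_0^-\,dt\geq\frac1C .
\end{equation}

\textbf{Step 4: the limit.}
For $S\geq0$, the restriction of $\gamma_T$ to $[-S,L+S]$ has length $T+2S+D(T)$. Since $Z$ is central, its endpoints are at distance $T+2S+D(T+2S)$. By the triangle inequality,
\[
d(\gamma_T(t),\gamma_T(t'))\geq\abs{t-t'}-(D(T)-D_\infty)\qquad\forall t,t'\in\RR .
\]
The $1$-Lipschitz curves $t\mapsto\gamma_T(n_T)^{-1}\gamma_T(n_T+t)$ therefore subconverge, as $T\to\infty$, to a geodesic $\gamma\colon\RR\to G$. Let $y(t)$ be the $Y$-component of $\pi(\gamma(t))$. The function $t-y(t)$ is bounded by $D_0$ in absolute value, and it is not constant by \eqref{eq:bubble}. So $y$ is not affine, and neither is $\gamma$.
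\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:harmonic}]
Proposition~\ref{prop:necessary} shows that (i) implies (ii). For the converse, by Proposition~\ref{prop:sufficient} it suffices to verify \eqref{eq:third}. Recall that $\fa_Y=\RR Y\oplus\fm_Y$ with $\fm_Y\subset\fg_2$. If $G$ is metabelian, then already $[\fa_Y,\fa_Y]=[Y,\fm_Y]\subset[Y,\fg]$. If $G$ has step at most 4, then $[\fa_Y,\fa_Y]\subset\fg_3$ commutes with $\fm_Y$, so $[\fa_Y,[\fa_Y,\fa_Y]]=[Y,[\fa_Y,\fa_Y]]$.
\end{proof}

\subsection{Two examples}

\begin{example}[Failure of Theorem~\ref{thm:harmonic} in step 5]\label{ex:step5}
On $\RR^6$ with coordinates $(x,y,q,z)\in\RR^2\times\RR\times\RR^2\times\RR$, consider the vector fields
\begin{align*}
X_j&=\partial_{x_j}-\abs{x}^2q_j\,\partial_z,\qquad j=1,2,\\
Y&=\partial_y+x_1\partial_{q_1}+x_2\partial_{q_2}+\big(\abs{q}^2-\tfrac38\abs{x}^4\big)\partial_z .
\end{align*}
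They are homogeneous of degree $-1$ when $x,y,q,z$ have the weights $1,1,2,5$. So they generate a stratified Lie algebra of rank 3 and step at most 5. Let $G$ be the corresponding group. With $W_j=[X_j,Y]=\partial_{q_j}-\frac12\abs{x}^2x_j\partial_z$, direct computation gives
\begin{gather*}
[X_j,[X_j,Y]]=\big(\tfrac12\abs{x}^2-x_j^2\big)\partial_z,\qquad[Y,[Y,X_j]]=2q_j\partial_z,\\
[X_i,[X_i,X_j]]=-2q_j\partial_z\quad(i\neq j),\qquad[W_j,[W_j,Y]]=2\partial_z .
\end{gather*}
Hence the step is 5 and $\partial_z\in\fm_Y$. Moreover $\ad_{X_1}^2+\ad_{X_2}^2+\ad_Y^2$ vanishes on $V_1$, so every vector of $V_1$ is harmonic.

For $u=u_0Y+v_1X_1+v_2X_2$, take the strictly convex norm
\[
\norm{u}=(u_0^2+\abs{v}^2)^{1/2}+\abs{v}.
\]
Consider a horizontal curve from $e$ to $\exp(-\partial_z)\exp(TY)$ with control $u$ and length $T+D$. Necessarily $D>0$. As in \eqref{eq:corner}, $\int\abs{v}\,dt\leq D$ and $\int u_0^-\,dt\leq D/2$. The same control steers the system
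\[
\dot x=v,\quad\dot y=u_0,\quad\dot q=u_0x,\quad\dot z=\big(\abs{q}^2-\tfrac38\abs{x}^4\big)u_0-\abs{x}^2q\cdot v
\]
from the origin to $(0,T,0,-1)$. Throughout, $\abs{x}\leq D$. Let $R=\max\abs{q}$. Since $\abs{\dot q}\leq D\abs{u_0}$,
\[
\int\abs{q}^2u_0\,dt=\int\abs{q}^2\abs{u_0}\,dt-2\int\abs{q}^2u_0^-\,dt\geq\frac{R^3}{3D}-R^2D .
\]
Integration by parts gives $\int\abs{x}^2u_0\,dt=-\int q\cdot v\,dt\leq RD$, so
\[
\int\abs{x}^4u_0\,dt\leq D^2\int\abs{x}^2u_0^+\,dt\leq RD^3+\tfrac12D^5 .
\]
Finally $\int\abs{x}^2q\cdot v\,dt\leq RD^3$. Altogether,
\[
-1=\int\dot z\,dt\geq D^5\,p(R/D^2),\qquad p(\theta)=\tfrac13\theta^3-\theta^2-2\theta-1 .
\]
The polynomial $p$ is bounded below on $[0,\infty)$, so $D$ has a positive lower bound independent of $T$. Thus \eqref{eq:criterion} fails, and by Theorem~\ref{thm:criterion} the group $G$ contains a non-affine geodesic $[0,\infty)\to G$.
\end{example}

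\begin{example}[Equal limits of the control do not imply minimality]\label{ex:complex}
Let $\mathfrak{e}$ be the Engel algebra, with basis $X$, $Y$, $[X,Y]$, $[X,[X,Y]]$ and the relation $[Y,[X,Y]]=0$. Let $G$ be the step 3 group with Lie algebra $\mathfrak{e}\oplus i\mathfrak{e}$, the complexification of $\mathfrak{e}$. Give it the sub-Riemannian metric in which $X,Y,iX,iY$ are orthonormal. With $x(t)=2/\cosh t$, consider the unit control
\[
u=\dot xX+(1-\tfrac12x^2)Y,
\]
which is the control of the Engel geodesic of \cite{AS}. Define covectors $\nu(t)$ that vanish on $i\mathfrak{e}$ and take the values $\dot x$, $1-\frac12x^2$, $-x$, $-1$ on the four basis vectors of $\mathfrak{e}$. Since $\ddot x=x-\frac12x^3$, they solve the normal equation $\dot\nu=\nu([u,\cdot\,])$, and $\nu|_{V_1}=\langle u,\cdot\rangle$.

The curve in $G$ with control $u$ is therefore a normal extremal, and hence locally minimizing. Its control tends to $Y$ at both $+\infty$ and $-\infty$. However, it is not affine, so by Theorem~\ref{thm:harmonic} it is not an infinite geodesic. This disproves the sufficiency half of \cite[Conjecture~1.1]{BDengel}.
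\end{example}

\section{Affinity of isometric embeddings}\label{sec:embeddings}

A map between stratified groups is \emph{affine} if it is a homomorphism followed by a left translation. Two results of \cite{Hak}, both valid in any step, reduce Theorem~\ref{thm:embeddings} to the sub-Finsler statement about geodesics.
\begin{enumerate}[label=(\alph*)]
\item A geodesic for a homogeneous distance $d$ is also a geodesic for the sub-Finsler distance defined by the projection norm of $d$ \cite[Lemma~5.1]{Hak}.
\item If all geodesics $\RR\to(G,d)$ are affine, then so is every isometric embedding into $(G,d)$ of a stratified group with a homogeneous distance \cite[Proposition~6.2]{Hak}. The argument originates in \cite{BFS}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:embeddings}]
Suppose that every vector of $V_1$ is harmonic, and let $d$ be a homogeneous distance with a strictly convex projection norm. By (a) and Theorem~\ref{thm:harmonic}, all infinite geodesics of $(G,d)$ are affine. By (b), all isometric embeddings into $(G,d)$ are affine.

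If instead some vector is not harmonic, Proposition~\ref{prop:necessary} provides a strictly convex norm and a non-affine isometric embedding of the stratified group $\RR$ into $G$.
\end{proof}

The same argument shows that, in any step, all isometric embeddings into a sub-Finsler Carnot group satisfying the condition of Theorem~\ref{thm:criterion} are affine.

\end{document}
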